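\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Rtop}{R^{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\mathbin{\#}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title[Which geographies occur]{Nonorientable surfaces bounded by knots:\\ which geographies occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geography of a knot $K\subset S^3$ is the set of pairs (normal Euler number, first Betti number) of nonorientable surfaces in $B^4$ with boundary $K$. Allen asked which shapes a geography can have, and how many local and global minima. We answer both questions. A set of pairs is the smooth geography of a knot exactly when it is closed under adding crosscaps and obeys the classical restrictions coming from the signature and the Arf invariant. Locally flat geographies are characterized by one further condition. The main step shows that, by changing the knot, one can delete any finite set of points from the bottom of a geography and keep all the others. The proof combines a Casson--Gordon inequality for arbitrary locally flat surfaces with a Brunnian surgery construction for which that inequality is sharp.
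\end{abstract}

\maketitle

\section{Introduction}

A connected nonorientable surface $F\subset B^4$ with boundary a knot carries two integers: its first Betti number $h(F)$ and its normal Euler number $e(F)$. Minimizing $h(F)$ over smooth surfaces bounded by $K$ gives the nonorientable 4--genus $\gamma_4(K)\geq1$. Allen \cite{allen} proposed to record both integers.

\begin{defn}
The \emph{geography} $R(K)$ of a knot $K$ is the set of pairs $(e(F),h(F))$, where $F\subset B^4$ is a smooth, connected, nonorientable surface with $\partial F=K$. Allowing locally flat surfaces gives the set $\Rtop(K)$.
\end{defn}

\noindent Both sets lie in $\Lambda=\{(e,h)\in\Z^2 : h\geq 1,\ e\equiv 2h \pmod 4\}$, and both are unions of \emph{wedges}
\[
W(e_0,h_0)=\left\{(e,h)\in\Lambda : h\geq h_0+\tfrac12|e-e_0|\right\},\qquad h_0\geq0,\quad e_0\equiv 2h_0 \pmod 4 .
\]
A point $(e,h)$ of a geography is a \emph{local minimum} if neither of the points $(e\pm2,h-1)$ belongs to it, and a \emph{global minimum} if $h$ is as small as possible. The following is \cite[Question 2]{allen}.

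\begin{question}\label{q:allen}
Which subsets of $\Lambda$ are geographies of knots, and what are the possible numbers of local and global minima?
\end{question}

Earlier work concerns particular knots. Allen studied $T(2,n)$ and $T(3,n)$, Sabloff \cite{sabloff} determined the geography of a further class of torus knots, and Knihs, Patel, Rugg, and Sabloff \cite{kprs} compared $R(K)$ with its three-dimensional analogue. The signature \cite{gordon-litherland}, the Upsilon invariant \cite{oss2}, and the related invariants in \cite{ballinger,sato} each confine $R(K)$ to a wedge. Such bounds show that $\gamma_4$ is unbounded, as Batson \cite{batson} first proved, but they cannot detect a gap between two local minima. In the locally flat category, Gilmer and Livingston \cite{gilmer-livingston} obstructed Klein bottles, and they obtained arbitrarily large lower bounds for ribbon surfaces.

Our main results answer Question \ref{q:allen} in both categories.

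\begin{thm}\label{thm:smooth}
A nonempty set $R\subset\Lambda$ equals $R(K)$ for some knot $K$ if and only if the following conditions hold.
\begin{enumerate}
\item[(G1)] If $(e,h)\in R$, then $(e\pm2,h+1)\in R$.
\item[(G2)] If $(e,h),(e',h')\in R$, then $|e-e'|\leq 2(h+h')$.
\item[(G3)] If $(e-4,2),(e+4,2)\in R$, then $e\equiv0\pmod 8$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:top}
A nonempty set $R\subset\Lambda$ equals $\Rtop(K)$ for some knot $K$ if and only if it satisfies {\rm(G1)--(G3)} and
\begin{enumerate}
\item[(G4)] equality holds in {\rm(G2)} for some pair of points of $R$.
\end{enumerate}
In this case $K$ can be chosen so that $R(K)=\Rtop(K)=R$.
\end{thm}

\begin{cor}\label{cor:minima}
Let $n\geq1$. There is a knot $K$ with $\gamma_4(K)=n$ such that $R(K)$ has exactly $l$ local minima, exactly $g$ of which are global, if and only if $1\leq g\leq l\leq n+1$.
\end{cor}

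For example, for each $n\geq1$ some knot has geography $W(-2n,n)\cup W(2n,n)$ in both categories. Its smooth and topological nonorientable 4--genera equal $n$, while every nonorientable surface it bounds with $e=0$ has $h\geq 2n$.

The necessity of (G1)--(G3) is classical. The realization statements rest on the next theorem.

\begin{thm}\label{thm:delete}
Let $J$ be a knot and $H$ a positive integer. Suppose that $R\subset R(J)$ satisfies {\rm(G1)} and that $R(J)\setminus R$ is finite. Then there is a knot $K$ such that $\sigma(K)=\sigma(J)$, $R(K)=R$, and every $(e,h)\in\Rtop(K)$ with $h\leq H$ lies in $R$.
\end{thm}

The obstruction we use is the signature invariant of Casson and Gordon \cite{cg1,cg2}, in the spirit of Gilmer's genus bound \cite{gilmer}. Gilmer and Livingston applied it to nonorientable ribbon surfaces. We remove the ribbon hypothesis by averaging over the extensions of a character. We then add to $J$ a slice knot with many slice disks and perform surgery along Brunnian curves. Each slice disk gives one of the desired surfaces. Conversely, any surface of small genus singles out one of the disks, and the Casson--Gordon inequality shows that it does no better than the surface built from that disk.

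\section{Background}\label{sec:background}

In this section we fix conventions for branched covers and band moves, and then list the invariants that we need. The concordance inverse of $K$ is written $-K$.

\subsection{Two-fold branched covers}
Write $\Sigma(K)$ and $\Sigma(F)$ for the two-fold covers of $S^3$ and $B^4$ branched over $K$ and $F$.

\begin{thm}[Massey \cite{massey}, Gordon--Litherland \cite{gordon-litherland}]\label{thm:GL}
If $F\subset B^4$ is a connected surface bounded by $K$, then $b_1(\Sigma(F))=0$, $b_2(\Sigma(F))=h(F)$, and
\[
\sigma(K)=\sign\Sigma(F)+\tfrac12e(F).
\]
\end{thm}

\noindent This holds for locally flat surfaces as well; see \cite{gilmer-livingston,cop}. In particular, $\Rtop(K)\subset W(2\sigma(K),0)$.

The \emph{type} of a 4--manifold is the pair $(b^+,b^-)$. The type of a surface, or of a cobordism between knots, is the type of its two-fold branched cover; compare \cite{sato,kprs}. A surface of type $(a,b)$ bounded by $K$ has
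\begin{equation}\label{eq:type}
h=a+b,\qquad e=2\sigma(K)-2(a-b).
\end{equation}
The points of the wedge $W(e,h)$ correspond to the types $(a',b')$ with $a'\geq a$ and $b'\geq b$. Types add under composition of cobordisms, and reversing a cobordism exchanges the two entries.

\subsection{Bands and the normal Euler number}
A \emph{band} of $K$ is an embedded square $\beta=I\times I\subset S^3$ with $\beta\cap K=I\times\partial I$. \emph{Cutting} $\beta$ replaces $I\times\partial I$ by $\partial I\times I$. The arc $\{\frac12\}\times I$ lifts to a knot $\gamma_\beta\subset\Sigma(K)$. A \emph{meridian} of $\beta$ is a small loop encircling the band. Its two lifts to $\Sigma(K)$ are homologous to $\pm\gamma_\beta$.

Suppose that cutting a set $T$ of disjoint bands turns $K$ into a knot $K'$. This gives a \emph{saddle cobordism} $C$ from $K'$ to $K$. The core $I\times\{\frac12\}$ of $\beta\in T$ lifts to a knot $\ell_\beta\subset\Sigma(K')$, and the meridian of $\beta$ lifts to two meridians of $\ell_\beta$. The branched cover of $C$ is the trace of an integral surgery on the link $\bigcup\ell_\beta$. So the type of $C$ is that of the rational linking matrix of this framed link.

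Choose a framing of $K$ that extends to a vector field transverse to the bands. It frames $K'$ too, and it gives a nowhere zero normal field on $C$. If $f(K)$ and $f(K')$ are the resulting self-linking numbers, then
\begin{equation}\label{eq:euler}
e(C)=f(K')-f(K).
\end{equation}

In forming a connected sum, we always tie the summands into a single unknot inside disjoint balls. Each ball contains the chosen bands of its summand.

\begin{lem}\label{lem:normal}
Let $F_1,\dots,F_m$ be smooth nonorientable surfaces bounded by $J$. There are knots $J_0,\dots,J_m$ whose sum is concordant to $J$, and for $i\geq 1$ a set $T_i$ of $h(F_i)$ disjoint bands of $J_i$, with the following properties.
\begin{enumerate}
\item Cutting $T_i$ turns $J_i$ into a knot $S_i$, and turns $J_0\cs\cdots\cs J_m$ into a slice knot.
\item The saddle cobordism from $S_i$ to $J_i$ is nonorientable and has the same normal Euler number and type as $F_i$.
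\end{enumerate}
\end{lem}

\begin{proof}
We use the usual normal form; compare \cite{kamada}. Arrange that the minima of $F_i$ precede the saddles and that the saddles precede the maxima. Since $F_i$ is connected, we can reorder the saddles so that the first ones join the minima into a disk, bounded by a knot $S_i$. We can also arrange that the last saddles and the maxima form a concordance from a knot $J_i$ to $J$. There are $h(F_i)$ saddles left, and they define $T_i$. Put $J_0=J\cs-J_1\cs\cdots\cs-J_m$. After $T_i$ is cut, the sum is concordant to $J\cs-J_i\cs S_i$, which is slice.
\end{proof}

\subsection{Bounds and obstructions}

\subsubsection{The Arf invariant}
\begin{thm}[Gilmer--Livingston \cite{gilmer-livingston}]\label{thm:klein}
Suppose that $K$ bounds a punctured Klein bottle $F$. If $F$ has type $(2,0)$, then $\sigma(K)+4\Arf(K)\not\equiv6\pmod 8$. If $F$ has type $(0,2)$, then $\sigma(K)+4\Arf(K)\not\equiv2\pmod 8$.
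\end{thm}

\noindent This is a consequence of Theorem \ref{thm:GL} and the Guillou--Marin congruence. That congruence is valid for locally flat surfaces in $S^4$ \cite[\S9]{kirby-taylor}, so the theorem applies in both categories.

\subsubsection{The Upsilon invariant}
Let $\upsilon(K)=\Upsilon_K(1)$.

\begin{thm}[Ozsv\'ath--Stipsicz--Szab\'o \cite{oss1,oss2}]\label{thm:oss}
The invariant $\upsilon$ is an integer-valued concordance homomorphism, and a crossing change alters it by at most $1$. Every $(e,h)\in R(K)$ satisfies $|2\upsilon(K)-e/2|\leq h$.
\end{thm}

For an L--space knot of genus $g$, write $\Delta_K(t)/(1-t)=\sum_{s\in\Gamma}t^s$, normalized so that $\min\Gamma=0$. By \cite{oss1,borodzik-livingston} and the symmetry of $\Delta_K$,
\begin{equation}\label{eq:lspace}
\upsilon(K)=\max_{0\leq m\leq g}\bigl(m-g-2\,|\Gamma\cap[0,m)|\bigr).
\end{equation}

\subsubsection{Casson--Gordon signatures}
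A \emph{character} of a space $X$ is a homomorphism $\chi\colon H_1(X)\to S^1$ of finite order. It defines a local system $\C_\chi$. For a closed oriented 3--manifold $Y$, put $\eta(Y,\chi)=\dim H_1(Y;\C_\chi)$, and let $\rho(Y,\chi)$ be the Casson--Gordon signature \cite{cg1,cg2}. We normalize it so that
\begin{equation}\label{eq:rho}
\rho(\partial X,\psi|_{\partial X})=\sign_\psi X-\sign X
\end{equation}
for every compact oriented topological 4--manifold $X$ with a character $\psi$. Here $\sign_\psi X$ is the signature of the Hermitian intersection form on $H_2(X;\C_\psi)$.

The invariant $\rho$ vanishes for the trivial character, changes sign with the orientation, and adds under connected sum. If $Y$ is a connected sum of rational homology spheres $Y_i$ and $\chi$ is nontrivial on exactly $s\geq1$ of them, then the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:etasum}
\eta(Y,\chi)=s-1+\sum_i\eta(Y_i,\chi|_{Y_i}).
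\end{equation}

Now consider a framed link in a rational homology sphere $Y'$ with a character $\chi$. Suppose that $\chi$ is trivial on each component, and that each component is null-homologous with coefficients in $\C_\chi$. After choosing a flat unit section of $\C_\chi$ on each component, we get a Hermitian matrix $A_\chi$ of twisted linking numbers. For the trivial character this is the rational linking matrix $A_1$. Let $Y$ be the result of surgery. The character extends over the trace $V$ of the surgery, and we denote its restriction to $Y$ by $\chi$ too. The following formulas are standard.

\begin{lem}\label{lem:surgery}
We have $\rho(Y,\chi)=\rho(Y',\chi)+\sign A_\chi-\sign A_1$ and $\eta(Y,\chi)=\eta(Y',\chi)+\nul A_\chi$.
\end{lem}

\begin{proof}
Use coefficients in $\C_\chi$, and let $k$ be the number of components. Capping off the cores of the handles gives $H_2(V)=H_2(Y')\oplus\C^k$, with intersection form $0\oplus A_\chi$. So \eqref{eq:rho} gives the first formula. Also $H_1(V)=H_1(Y')$, and the map $H_2(V)\to H_2(V,Y)=\C^k$ is zero on the first summand and is given by $A_\chi$ on the second. The exact sequence of $(V,Y)$ gives the second formula.
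\end{proof}

\section{The geography problem up to finitely many points}\label{sec:seeds}

The aim of this section is to realize each set allowed by Theorem \ref{thm:smooth} with at most finitely many extra points.

\subsection{The envelope}
Use the integer coordinates $x=(2h-e)/4$ and $y=(2h+e)/4$ on $\Lambda$. Condition (G1) says that $R$ is closed under increasing $x$ or $y$. Condition (G2) says that $x+y'\geq0$ whenever $(x,y),(x',y')\in R$.

Let $R$ be nonempty and satisfy both conditions. Then $x$ and $y$ attain minima $x_0$ and $y_0$ on $R$, and $h_0=x_0+y_0\geq0$. Put $e_0=2(y_0-x_0)$. We call
\[
W(e_0,h_0)=\Lambda\cap\{x\geq x_0,\ y\geq y_0\}
\]
the \emph{envelope} of $R$. Since $R$ meets both of the lines $x=x_0$ and $y=y_0$, it contains all but finitely many points of its envelope. It follows that $R$ is the union of the wedges based at its finitely many local minima. Condition (G4) is equivalent to $h_0=0$.

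\subsection{Two constructions}
The first construction is a repeated $\sharp$--move, in the sense of Murakami \cite{murakami}.

\begin{lem}\label{lem:shift}
If $(e,h),(e',h')\in R(J)$ and $k\in\Z$, then $(e+8k,h),(e'+8k,h')\in R(J')$ for some knot $J'$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:normal} to the two surfaces, and orient $J_0\cs J_1\cs J_2$. Both saddle cobordisms are nonorientable. Hence $T_1$ and $T_2$ each contain a band whose two sides are oriented in the same direction. Bring segments of these two bands side by side, pointing the same way. Replace the segments by a flat two-strand braid of bands with $-k$ full twists, and call the result $J'$.

Cutting either band undoes this change. So cutting $T_1$ or $T_2$ still gives a slice knot, with the same framing as before. Each crossing of the two bands consists of four crossings of the knot, all of the same sign. Thus the framing of the uncut knot changes by $-8k$, and the lemma follows from \eqref{eq:euler}.
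\end{proof}

\begin{lem}\label{lem:wedge}
For every $(e,h)\in\Lambda$ there is a knot $J$ with $R(J)=W(e,h)$.
\end{lem}

\begin{proof}
Call $J$ \emph{sharp at} $(e,h)$ if
\[
(e,h)\in R(J),\qquad \sigma(J)=e/2+h,\qquad 2\upsilon(J)\leq e/2-h .
\]
In that case Theorems \ref{thm:GL} and \ref{thm:oss} give $h'\geq h+|e'-e|/2$ for all $(e',h')\in R(J)$. So $R(J)=W(e,h)$ and $R(-J)=W(-e,h)$. A connected sum of sharp knots is sharp at the sum of the points.

By the computations in \cite{allen}, the knot $-T(3,6k+4)$ bounds a M\"obius band with $e=16k+10$, and it has $\sigma=8k+6$ and $\upsilon=4k+2$. So it is sharp at $(16k+10,1)$ for all $k\geq0$.

Next, let $q>0$ be odd, and choose $g$ so that $r=4g-1\geq q$. Let $C_q$ be the $(2,q)$--cable of $T(2,2g+1)$. It bounds a M\"obius band with $e=-2q$, and $\sigma(C_q)=1-q$. The cable $C_r$ is an L--space knot \cite[Theorem 1.10]{hedden} of genus $r$, and
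\[
\frac{\Delta_{C_r}(t)}{1-t}=(1+t^r)\sum_{s\in\langle2,\,2g+1\rangle}t^{2s}.
\]
The exponents less than $r$ are exactly the multiples of $4$. So \eqref{eq:lspace} gives $\upsilon(C_r)\leq-r/2$, and hence $2\upsilon(C_r)\leq-r-1$. The knots $C_q$ and $C_r$ differ by $(r-q)/2$ crossing changes, so $2\upsilon(C_q)\leq-q-1$. Thus $C_q$ is sharp at $(-2q,1)$.

The knots $\pm C_q$ settle the case $h=1$. For $h\geq2$, take the sum of $-T(3,6k+4)$, $C_q$, and $h-2$ copies of $C_1$. It is sharp at $(16k+14-2h-2q,h)$, and every point of $\Lambda$ of height $h$ has this form.
\end{proof}

\begin{prop}\label{prop:seed}
Suppose that $R\neq\emptyset$ satisfies {\rm(G1)--(G3)} and has envelope $W(e_0,h_0)$. Then there is a knot $J$ with $R\subset R(J)\subset W(e_0,h_0)$. If $h_0=0$, then $\sigma(J)=e_0/2$.
\end{prop}

\begin{proof}
If $h_0\geq1$, apply Lemma \ref{lem:wedge}. Suppose that $h_0=0$, so that $4$ divides $e_0$. It is enough to arrange that $R\subset R(J)$. Indeed, $R$ meets both edges of $W(e_0,0)$, so Theorem \ref{thm:GL} then forces $\sigma(J)=e_0/2$ and $R(J)\subset W(e_0,0)$.

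If $e_0\equiv0\pmod 8$, apply Lemma \ref{lem:shift} to the points $(\pm2,1)$ for the unknot. This realizes $(e_0\pm2,1)$, and hence all of $W(e_0,0)$.

If $e_0\equiv4\pmod 8$, then by (G3) the set $R$ omits one of the points $(e_0\pm4,2)$. Taking mirror images if necessary, assume that it omits $(e_0+4,2)$. Then it also omits $(e_0+2,1)$, so
\[
R\subset W(e_0-2,1)\cup W(e_0+6,3).
\]
The trefoil $T(2,3)$ realizes $(-6,1)$ by its M\"obius band, and $(2,3)$ by its Seifert surface with a crosscap added. Apply Lemma \ref{lem:shift} to these two points, with $8k=e_0+4$.
\end{proof}

\section{Application of Casson--Gordon signatures to the geography problem}\label{sec:CG}

Throughout this section, $X$ is a compact, connected, oriented topological 4--manifold with $b_1(X)=0$ whose boundary $Y$ is a rational homology sphere. Let $(a,b)$ be its type, and put $h=a+b$.

When $X$ is the branched cover of a ribbon surface, $\pi_1(Y)\to\pi_1(X)$ is onto, and so $H_1(X,Y;\C_\psi)=0$ for every $\psi$. In general this group can be large. However, it vanishes for a well chosen extension of the boundary character.

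\begin{lem}\label{lem:extension}
Let $\chi$ be a character of $Y$ of prime power order that extends over $X$. Then $\chi$ has an extension $\psi$ with $H_1(X,Y;\C_\psi)=0$.
\end{lem}

\begin{proof}
Let $G=H_1(X)$, let $G_0$ be the image of $H_1(Y)$ in $G$, and let $Q=G/G_0=H_1(X,Y)$. These groups are finite, and we may regard $\chi$ as a character of $G_0$.

Replace $(X,Y)$ by a homotopy equivalent finite CW pair with no $0$--cells outside $Y$, and let $d$ be the number of $1$--cells outside $Y$. The relative chain complex with coefficients in $\Z[G]$ ends with
\[
C_2\xrightarrow{\ \partial\ }\Z[G]^d\longrightarrow0 .
\]
Under the augmentation $\epsilon\colon\Z[G]\to\Z$, the image of $\partial$ maps onto a sublattice of $\Z^d$ with quotient $Q$. Choose $d$ elements of the image of $\partial$ that map to a basis of this sublattice, and let $\delta\in\Z[G]$ be their determinant. Then $\epsilon(\delta)=\pm|Q|$. For any character $\psi$ of $G$,
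\begin{equation}\label{eq:det}
\psi(\delta)\neq0\quad\Longrightarrow\quad H_1(X,Y;\C_\psi)=0 .
\end{equation}

Suppose that $\psi$ is nontrivial but is trivial on $G_0$. Then $H_0(Y;\C_\psi)=\C$ and $H_0(X;\C_\psi)=0$. So $H_1(X,Y;\C_\psi)\neq0$, and therefore $\psi(\delta)=0$.

Let $\delta_0\in\Z[G_0]$ be the sum of the terms of $\delta$ that are supported on $G_0$. For every character $\theta$ of $G_0$, orthogonality of characters gives
\[
\sum_{\psi|_{G_0}=\theta}\psi(\delta)=|Q|\,\theta(\delta_0).
\]
Taking $\theta$ trivial shows that $\epsilon(\delta_0)=\pm1$, and proves the lemma when $\chi$ is trivial. Otherwise take $\theta=\chi$, and let $\zeta$ generate the image of $\chi$. Then $\chi(\delta_0)\equiv\pm1$ modulo $1-\zeta$ in $\Z[\zeta]$. Since $\zeta$ has prime power order, $1-\zeta$ is not a unit, so $\chi(\delta_0)\neq0$. Hence some extension $\psi$ of $\chi$ has $\psi(\delta)\neq0$, and \eqref{eq:det} applies.
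\end{proof}

\begin{prop}\label{prop:CG}
If a nontrivial character $\chi$ of $Y$ of prime power order extends over $X$, then
\[
-2a-1-\eta(Y,\chi)\ \leq\ \rho(Y,\chi)\ \leq\ 2b+1+\eta(Y,\chi).
\]
\end{prop}

\begin{proof}
Choose $\psi$ as in Lemma \ref{lem:extension}, and put $d_i=\dim H_i(X;\C_\psi)$. We have $d_0=d_4=0$. The vanishing of $H_1(X,Y;\C_\psi)$ gives $d_1\leq\eta(Y,\chi)$, and by duality $d_3=0$. The Euler characteristic of $X$ is $1+h$, so
\[
|\sign_\psi X|\leq d_2=1+h+d_1\leq1+a+b+\eta(Y,\chi).
\]
Since $\sign X=a-b$, the result follows from \eqref{eq:rho}.
\end{proof}

We also need a supply of characters that extend. The following count goes back to Gilmer \cite{gilmer}. We include a proof that does not use a splitting of the linking form.

\begin{lem}\label{lem:count}
Suppose that the $p$--primary part of $H_1(Y)$ is $(\Z/p)^r$. The characters of $Y$ of order dividing $p$ that extend over $X$ form a vector space over $\Z/p$ of dimension at least $(r-h)/2$.
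\end{lem}

\begin{proof}
As before, let $G_0$ be the image of $H_1(Y)$ in $H_1(X)$. Its $p$--primary part is $(\Z/p)^s$, where $s$ is the dimension in question. Consider the exact sequence
\[
0\to H_2(X)\to H_2(X,Y)\xrightarrow{\ \partial\ }H_1(Y)\to G_0\to0 .
\]
By duality, the torsion subgroup $T$ of $H_2(X,Y)$ has order $|H_1(X)|$, and that of $H_2(X)$ has order $|H_1(X,Y)|$. Hence $|\partial T|$ divides $|G_0|$. The group $(\operatorname{im}\partial)/\partial T$ is generated by $h$ elements, so its $p$--primary part has order at most $p^h$. Comparing $p$--primary orders gives $r\leq h+2s$.
\end{proof}

\section{Proof of Theorem \ref{thm:delete}}\label{sec:delete}

Before proving the theorem, we describe the two pieces from which $K$ is built.

\subsection{A pretzel knot}
Let $p$ be an odd prime. The pretzel knot $P(p,-p,p)$ bounds a surface made of two disks joined by three twisted bands. Let $u$ and $v$ be the two outer bands. Cutting either of them gives a two-component unlink.

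Up to orientation, the branched cover is surgery on a $0$--framed unknot together with three of its meridians, framed $p,-p,p$. The three corresponding surgery solid tori cover the three twist regions, and $\gamma_u$ and $\gamma_v$ are the cores of the first and third. Let $P^+$ be whichever of $\pm P(p,-p,p)$ has this oriented branched cover, and let $P^-=-P^+$. The linking matrix shows that $H_1(\Sigma(P^\pm))=(\Z/p)^2$, with basis $\gamma_u,\gamma_v$.

\begin{lem}\label{lem:pretzel}
If $\chi$ is nontrivial on exactly one of $\gamma_u$ and $\gamma_v$, then $\eta(\Sigma(P^\pm),\chi)=0$ and $\rho(\Sigma(P^\pm),\chi)=\pm1$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $P^+$, with $\chi(\gamma_v)=1$. Deleting the third meridian $f$ from the diagram leaves the chain $(p,0,-p)$, which describes $S^1\times S^2$. So $\Sigma(P^+)$ bounds the rational homology ball $X$ obtained from $S^1\times B^3$ by attaching a $2$--handle along $f$. The character extends over $X$ and is nontrivial on $S^1\times B^3$. Hence $H_*(X;\C_\chi)$ is a single copy of $\C$, in degree $2$.

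The curve $f$ is a regular fiber of a Seifert fibration of $S^1\times S^2$ with two exceptional fibers. It lies on a vertical Heegaard torus, which gives it the framing $0$. The character is nontrivial on this torus, so the torus is acyclic over $\C_\chi$. Thus $f$ bounds a twisted $2$--chain in the torus, and this chain misses the $0$--framed push-off of $f$. The twisted intersection form of $X$ is therefore $(p)$. It is nonsingular, so $\eta=0$, and \eqref{eq:rho} gives $\rho=1$.
\end{proof}

\subsection{Gates}
Suppose that a knot is given with a collection of disjoint bands, and let $w_1,\dots,w_s,\beta$ be distinct bands of the collection, with $s\geq1$. Choose a ball $D=D^2\times I$ that meets the knot and the bands in $s+1$ vertical strips, one from each of $w_1,\dots,w_s,\beta$. Such a ball is obtained by joining neighborhoods of short segments of the bands by thin tubes. Any finite number of such balls can be chosen disjoint.

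The fundamental group of the complement of the strips in $D$ is free on their meridians $x_1,\dots,x_s,y$. Take a braid strand that travels around the strips according to the word
\[
[x_1,[x_2,\dots,[x_s,y]\dots]],
\]
and close it up by an arc near $\partial D$. We call the resulting curve $c$ a \emph{gate} on $(w_1,\dots,w_s;\beta)$. This is the familiar commutator construction of Brunnian links; compare \cite{milnor}.

The curve $c$ is null-homologous in the complement of the strips. If any one strip is deleted, then the word becomes trivial and the strand can be straightened. So $c$ then bounds a disk in $D$ that misses the other strips. It follows that $\pm1$--surgery on $c$ produces a new knot with bands in $S^3$, and that
\begin{equation}\label{eq:brunnian}
\text{the surgery has no effect once any one of $w_1,\dots,w_s,\beta$ is cut.}
\end{equation}

\subsection{The knot $K$}
Let $J$, $R$, and $H$ be as in Theorem \ref{thm:delete}. The set $R(J)$ satisfies (G1) because we can add crosscaps, and it satisfies (G2) by Theorem \ref{thm:GL}. Let $W_0$ be its envelope. Then $W_0\setminus R$ is finite, so by increasing $H$ we may assume that
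\begin{equation}\label{eq:H}
\text{every $(e,h)\in W_0$ with $h>H$ lies in $R$.}
\end{equation}

Let $(e_i,h_i)$, for $1\leq i\leq m$, be the local minima of $R$. Realize them by surfaces bounded by $J$, of types $(a_i,b_i)$. Lemma \ref{lem:normal} provides knots $J_0,\dots,J_m$ and $S_1,\dots,S_m$, and sets of bands $T_1,\dots,T_m$.

Let $J_{m+1}$, $J_{m+2}$, and $J_*$ be unknots, each drawn as the boundary of a disk with small half-twisted bands attached. Call these sets of bands $T_{m+1}$, $T_{m+2}$, and $T_*$. Cutting them gives unknots $S_{m+1}$, $S_{m+2}$, and $S_*$. Choose the numbers and signs of the bands so that the saddle cobordisms have types
\[
(a_{m+1},b_{m+1})=(H+1,0),\qquad(a_{m+2},b_{m+2})=(0,H+1),\qquad(M,0),
\]
respectively. The integer $M$ is specified below. Let $B_i$ be the linking matrix of the framed link $\bigcup_{\beta\in T_i}\ell_\beta$ in $\Sigma(S_i)$. It is nonsingular of type $(a_i,b_i)$, and $B_*$ is the identity matrix.

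Fix an odd prime $p$ that divides the determinant of none of the knots $J_i$ and $S_i$. Fix $n\geq2$ and a surjection
\[
\iota\colon\{u,v\}^n\to\{1,\dots,m+2\}.
\]
We call the elements $\omega=(\omega_1,\dots,\omega_n)$ of $\{u,v\}^n$ \emph{states}. Put $N=H+1$. Let $L$ be a connected sum of $2Nn$ pretzel knots, arranged in $n$ \emph{rows}, where each row consists of $N$ copies of $P^+$ and $N$ copies of $P^-$. Each of the $4Nn$ outer bands of these summands has a row, a \emph{letter} $u$ or $v$, and a \emph{sign} $+$ or $-$. Let
\[
\kappa=\max_\chi\bigl(|\rho(\Sigma(L),\chi)|+\eta(\Sigma(L),\chi)\bigr),\qquad \tau=\sum_{i=1}^{m+2}|T_i|,
\]
and choose $M$ so that
\begin{equation}\label{eq:M}
2M>\kappa+2\tau+2H+1 .
\end{equation}
Finally, choose an integer $\mu$ such that $2\mu\min(1,|1-e^{2\pi i/p}|)^{2n}$ exceeds the operator norms of $B_1,\dots,B_{m+2}$ and $B_*$.

Form the knot
\[
K_0=L\cs J_0\cs J_1\cs\cdots\cs J_{m+2}\cs J_* .
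\]
It is concordant to $J$. Place the following framed gates in disjoint balls.
\begin{enumerate}
\item[(A)] Take any state $\omega$, any sign $\eps=\pm1$, and any $\beta\in T_{\iota(\omega)}$. Take any bands $w_1,\dots,w_n$ of $L$ such that $w_j$ has row $j$, letter $\omega_j$, and sign $\eps$. For each such choice, place $\mu$ gates on $(w_1,\dots,w_n;\beta)$, with framing $-\eps$.
\item[(B)] Take any $\beta\in T_*$ and any two bands $w_1,w_2$ in the same row of $L$, with letters $u$ and $v$. For each such choice, place $\mu$ gates on $(w_1,w_2;\beta)$, with framing $+1$.
\end{enumerate}
Let $K$ be the knot obtained from $K_0$ by surgery on all of the gates.

\subsection{The branched cover of $K$}
Let $K_1$ be obtained from $K_0$ by cutting all bands in $T_1,\dots,T_{m+2}$ and $T_*$. By \eqref{eq:brunnian}, cutting the same bands of $K$ also gives $K_1$. The gates bound disjoint disks in the complement of $K_1$. So they lift to an unlink in $\Sigma(K_1)$, in which each gate contributes two components with its own framing. The manifold $Y=\Sigma(K)$ is obtained from $\Sigma(K_1)$ by surgery on this unlink and on the knots $\ell_\beta$.

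Let $\mathcal C$ be the group of characters of $\Sigma(K_1)$ of order dividing $p$. By the choice of $p$, such a character is trivial on every summand other than $\Sigma(L)$. So $\mathcal C$ is a vector space of dimension $4Nn$ over $\Z/p$, with coordinates $\chi(\gamma_w)$ indexed by the bands $w$ of $L$.

For $\chi\in\mathcal C$ and a gate $c$ on $(w_1,\dots,w_s;\beta)$ with framing $f_c$, put
\[
z_c(\chi)=\prod_{j=1}^s|\chi(\gamma_{w_j})-1| .
\]
We say that $c$ is \emph{active} if $z_c(\chi)\neq0$. Let $B=B_1\oplus\dots\oplus B_{m+2}\oplus B_*$. Let $\Delta_\chi$ be the diagonal matrix of the same size whose entry at $\beta$ is $\sum2f_c\,z_c(\chi)^2$, summed over the gates with last band $\beta$.

\begin{lem}\label{lem:compute}
We have $\sigma(K)=\sigma(J)$. The $p$--primary part of $H_1(Y)$ is $(\Z/p)^{4Nn}$, and the trace of the surgery identifies its character group with $\mathcal C$. For $\chi\in\mathcal C$,
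\begin{align*}
\rho(Y,\chi)&=\rho(\Sigma(L),\chi)+\sign(B-\Delta_\chi)-\sign B,\\
\eta(Y,\chi)&=\eta(\Sigma(L),\chi)+\nul(B-\Delta_\chi).
\end{align*}
\end{lem}

\begin{proof}
We compute the matrix $A_\chi$ of Lemma \ref{lem:surgery}. For $\beta\in T_i$, the knot $\ell_\beta$ lies in the punctured summand $\Sigma(S_i)$, a rational homology ball on which $\chi$ is trivial. So these knots are null-homologous over $\C_\chi$, and their block of $A_\chi$ is $B$. The lifted gates bound disjoint disks, so their block is the diagonal matrix $\Phi$ of their framings.

Now let $c$ be a gate on $(w_1,\dots,w_s;\beta)$. The complement of the strips in its ball lifts to two disjoint copies, each of which misses all of the knots $\ell_{\beta'}$. Work in one copy. There $\chi(x_j)=\chi(\gamma_{w_j})^{\pm1}$, while $y$ is a meridian of $\ell_\beta$ and $\chi(y)=1$. If $g$ is a loop with $\chi(g)=1$, then the twisted homology class of $[x_j,g]$ is $\chi(x_j)-1$ times that of $g$. Hence, within this copy, the lift of $c$ is homologous to a multiple of $y$ of modulus $z_c(\chi)$. Its twisted linking number with $\ell_\beta$ therefore has modulus $z_c(\chi)$, and it does not link any other $\ell_{\beta'}$. Clearing these entries by row and column operations shows that $A_\chi$ is congruent to $\Phi\oplus(B-\Delta_\chi)$. For the trivial character, $A_1=\Phi\oplus B$.

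It follows that $|H_1(Y)|=|\det B|\det K_1=\det K_0$, whose $p$--part is $p^{4Nn}$. The attaching circles have order prime to $p$, so the trace $V$ has the same $p$--primary first homology as $\Sigma(K_1)$. The surjection $H_1(Y)\to H_1(V)$ is therefore an isomorphism on $p$--primary parts. The two formulas now follow from Lemma \ref{lem:surgery} and the connected sum formulas.

Finally, compare the saddle cobordisms from $K_1$ to $K_0$ and from $K_1$ to $K$. Since $A_1=\Phi\oplus B$, both have linking matrix $B$. The gates have linking number zero with $K_0$ and $K_1$, so by \eqref{eq:euler} the two cobordisms have the same normal Euler number. Theorem \ref{thm:GL} gives $\sigma(K)=\sigma(K_0)=\sigma(J)$.
\end{proof}

\subsection{Realizing pairs}
The next proof uses different slice disks of a pretzel knot to produce definite cobordisms of opposite signs. This idea also appears in the work of Cochran, Harvey, and Horn \cite{chh}.

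\begin{lem}\label{lem:realize}
We have $R\subset R(K)\subset W_0$.
\end{lem}

\begin{proof}
Fix $i\in\{1,\dots,m+2\}$ and a state $\omega$ with $\iota(\omega)=i$. Let $K^{(i)}$ be the knot obtained from $K$ by cutting $T_i$. Let $J^{(i)}$ be the sum $J_0\cs\cdots\cs J_{m+2}\cs J_*$ with $J_i$ replaced by $S_i$. We claim that $K^{(i)}$ is concordant to $J^{(i)}$.

Starting from $K^{(i)}$, cut in each row $j$ the $2N$ bands whose letter is not $\omega_j$. Every gate now has a cut band. Indeed, a gate of kind (A) for the state $\omega$ has its last band in $T_i$. A gate of kind (A) for another state has a band with the wrong letter, and so does a gate of kind (B). By \eqref{eq:brunnian}, the resulting link is the one obtained from $K_0$ by the same cuts. This is the split union of $J^{(i)}$ and an unlink of $2Nn$ components. We have made $2Nn$ cuts and gained $2Nn$ components, so capping off the unlink gives an annulus. This proves the claim.

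The gates are null-homologous in the complement of the strips. So by \eqref{eq:euler}, the saddle cobordism from $K^{(i)}$ to $K$ has the same normal Euler number as the one from $S_i$ to $J_i$. The two are also homeomorphic as surfaces. For $i\leq m$ the knot $J^{(i)}$ is slice, so $(e_i,h_i)\in R(K)$. Thus $R\subset R(K)$.

For $i=m+1$ and $i=m+2$, the knot $J^{(i)}$ is concordant to $J$. Since $\sigma(K)=\sigma(J)$, Theorem \ref{thm:GL} shows that the resulting cobordisms from $J$ to $K$ have types $(H+1,0)$ and $(0,H+1)$. Reverse them. If $K$ bounds a smooth nonorientable surface of type $(a,b)$, then $J$ bounds surfaces of types $(a,b+H+1)$ and $(a+H+1,b)$. So $a$ and $b$ are at least the smallest values that they take for $J$. By \eqref{eq:type}, this says that $R(K)\subset W_0$.
\end{proof}

\subsection{Ruling out pairs}

\begin{lem}\label{lem:obstruct}
Let $X$ be a compact, connected, oriented topological 4--manifold with $\partial X=Y$ and $b_1(X)=0$. If its type $(a,b)$ satisfies $a+b\leq H$, then $a\geq a_i$ and $b\geq b_i$ for some $i\leq m$.
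\end{lem}

\begin{proof}
Let $E\subset\mathcal C$ be the subspace of characters that extend over $X$. By Lemma \ref{lem:count},
\[
\dim E\geq2Nn-H/2 .
\]

First we show that $E$ singles out a state. Suppose that some $\chi\in E$ is nontrivial on $\gamma_{w_1}$ and $\gamma_{w_2}$, where $w_1$ and $w_2$ lie in the same row and have different letters. Then each $\beta\in T_*$ has at least $\mu$ active gates, all with framing $+1$. By the choice of $\mu$, the block of $B-\Delta_\chi$ belonging to $T_*$ is negative definite. This block contributes $-2M$ to $\rho(Y,\chi)+\eta(Y,\chi)$ in Lemma \ref{lem:compute}, and the block belonging to $T_i$ contributes at most $2|T_i|$. By \eqref{eq:M},
\[
\rho(Y,\chi)+\eta(Y,\chi)\leq\kappa+2\tau-2M<-2H-1 .
\]
This contradicts Proposition \ref{prop:CG}.

Thus, in a given row, each element of $E$ is trivial on all bands with letter $u$ or on all bands with letter $v$. A vector space is not the union of two proper subspaces, so one of these alternatives holds for all of $E$. Hence there is a state $\omega$ such that
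\[
E\subset\bigoplus_{j=1}^n\bigl(\mathcal C_j^+\oplus\mathcal C_j^-\bigr),
\]
where $\mathcal C_j^\eps$ is the $N$--dimensional space of characters supported on the bands with row $j$, letter $\omega_j$, and sign $\eps$. The codimension of $E$ in this sum is at most $H/2<N$. So $E$ contains a nontrivial element $\chi_j^\eps$ of every $\mathcal C_j^\eps$.

Put $i=\iota(\omega)$ and $\chi^\eps=\chi_1^\eps\cdots\chi_n^\eps\in E$. Let $s_\eps$ be the number of pretzel summands on which $\chi^\eps$ is nontrivial. By Lemma \ref{lem:pretzel} and \eqref{eq:etasum},
\[
\rho(\Sigma(L),\chi^\eps)=\eps s_\eps,\qquad\eta(\Sigma(L),\chi^\eps)=s_\eps-1 .
\]
Every gate that is active for $\chi^\eps$ is of kind (A), with state $\omega$ and framing $-\eps$. Each $\beta\in T_i$ has at least $\mu$ of them. So $B-\Delta_{\chi^\eps}$ agrees with $B$ outside the block $B_i$, and in that block it is definite of sign $\eps$. Lemma \ref{lem:compute} gives
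\begin{align*}
\rho(Y,\chi^+)&=s_++2b_i,&\eta(Y,\chi^+)&=s_+-1,\\
\rho(Y,\chi^-)&=-s_--2a_i,&\eta(Y,\chi^-)&=s_--1 .
\end{align*}
Proposition \ref{prop:CG} now yields $b\geq b_i$ and $a\geq a_i$. Since $a+b\leq H$, the index $i$ is neither $m+1$ nor $m+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delete}]
We have $\sigma(K)=\sigma(J)$ by Lemma \ref{lem:compute}. Let $F$ be a locally flat nonorientable surface bounded by $K$ with $h(F)\leq H$. Apply Lemma \ref{lem:obstruct} to $\Sigma(F)$. By \eqref{eq:type}, the pair $(e(F),h(F))$ lies in some $W(e_i,h_i)$, and hence in $R$. The points of $R(K)$ with $h>H$ lie in $R$ by Lemma \ref{lem:realize} and \eqref{eq:H}. Since also $R\subset R(K)$, we conclude that $R(K)=R$.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We first check that the conditions are necessary, in either category. Connected sum with a standard projective plane gives (G1), and Theorem \ref{thm:GL} gives (G2). Suppose that $(e-4,2)$ and $(e+4,2)$ are both realized. Theorem \ref{thm:GL} forces $\sigma(K)=e/2$, and the two Klein bottles have types $(2,0)$ and $(0,2)$. By Theorem \ref{thm:klein}, $\sigma(K)\equiv0\pmod 4$. This is (G3).

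Conversely, let $R$ satisfy (G1)--(G3). Proposition \ref{prop:seed} gives a knot $J$ such that $R\subset R(J)$ and $R(J)\setminus R$ is finite. Theorem \ref{thm:delete} then gives a knot $K$ with $R(K)=R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minima}]
The types of distinct local minima are incomparable, so they differ in both entries. Let $(a,b)$ be the type of a global minimum. Every other local minimum has first entry less than $a$ or second entry less than $b$. There are at most $a+b=n$ of these, so $l\leq n+1$.

Conversely, let $1\leq g\leq l\leq n+1$. The types
\[
(i,n-i)\quad(0\leq i<g),\qquad(i+1,n-i)\quad(g\leq i<l)
\]
are pairwise incomparable. Convert them to points of $\Lambda$ using \eqref{eq:type} with $\sigma=0$, and let $R$ be the union of their wedges. This set lies in the geography of the unknot, so it satisfies (G2) and (G3). By Theorem \ref{thm:smooth}, it is the geography of a knot.
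\end{proof}

\section{Proof of Theorem \ref{thm:top}}

The remaining task is to show that (G4) is necessary. We do this by replacing a subsurface whose boundary has Alexander polynomial one by a locally flat disk. Feller and Golla \cite{feller-golla} used the same method on nonorientable spanning surfaces of torus knots. We begin with a lemma that locates such a subsurface.

Let $F$ be a compact nonorientable surface with one boundary component. There is a unique class $w\in H_1(F)$ with $2w=[\partial F]$. If $F$ is drawn as a disk with crosscaps, then $w$ is the sum of their suitably oriented cores. Its reduction mod $2$ is the characteristic element of the intersection form.

\begin{lem}\label{lem:curves}
Suppose that $x_1,y_1,\dots,x_k,y_k,w$ are part of a basis of $H_1(F)$, and that mod $2$ we have $x_i\cdot x_j=y_i\cdot y_j=0$ and $x_i\cdot y_j=\delta_{ij}$. Then the classes $x_i,y_i$ are represented by the standard curves of an orientable subsurface of genus $k$ with one boundary component.
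\end{lem}

\begin{proof}
Since $h(F)>2k$, we can write $F$ as a boundary sum of an orientable surface of genus $k$ and a nonorientable surface. The standard classes $x_i',y_i'$ of the first summand also satisfy the hypotheses. For both systems, the mod $2$ orthogonal complement contains $w\neq0$, so its form is not alternating and has an orthonormal basis. Hence there is an isometry of $H_1(F;\Z/2)$ taking $x_i',y_i'$ to $x_i,y_i$, and it necessarily fixes $w$. Complete both systems, together with $w$, to integral bases. Since $GL_d(\Z)\to GL_d(\Z/2)$ is onto, the isometry lifts to an automorphism $\phi$ of $H_1(F)$ taking $x_i',y_i',w$ to $x_i,y_i,w$.

It remains to realize $\phi$ by a diffeomorphism. Cap off $F$ with a disk to get $\widehat F$, so that $H_1(\widehat F)=H_1(F)/\langle2w\rangle$. Every automorphism of $H_1(\widehat F)$ that preserves the mod $2$ intersection form is induced by a diffeomorphism \cite{mccarthy-pinkall,gadgil-pancholi}. Since $\widehat F$ is nonorientable, we may take this diffeomorphism to be the identity on the disk. Its action on $H_1(F)$ then differs from $\phi$ by a map of the form $x\mapsto x+\alpha(x)[\partial F]$, with $\alpha\in H^1(\widehat F;\Z)$. The class $\alpha$ is dual to a union of two-sided simple closed curves, and pushing the disk around these curves induces this map.
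\end{proof}

\begin{prop}\label{prop:definite}
Every knot bounds locally flat nonorientable surfaces of types $(a,0)$ and $(0,b)$, for some $a$ and $b$.
\end{prop}

\begin{proof}
By taking mirror images, it suffices to find the first surface. Recall from \cite{gordon-litherland} that a spanning surface in $S^3$ has a symmetric form $\mathcal G$ on its first homology, whose type is the type of the pushed-in surface. This form reduces mod $2$ to the intersection form. On an orientable subsurface it is the symmetrized Seifert form.

Start with a Seifert surface, and let $k$ be the number of negative eigenvalues of its form. Choose pairwise orthogonal integral classes $v_1,\dots,v_k$ with $\mathcal G(v_i,v_i)=-m_i<0$. Add small half-twisted bands whose cores are orthogonal and have square $+1$. Call the cores $z$ and $z_{i,j}$, where $1\leq i\leq k$ and $0\leq j\leq m_i$. The new surface $F$ has the same boundary, and it has type $(a',k)$ for some $a'$. Put
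\[
x_i=v_i+z_{i,1}+\dots+z_{i,m_i},\qquad y_i=z_{i,0}+z_{i,1}-x_i .
\]
Then $\mathcal G(x_i,x_j)=\mathcal G(y_i,y_j)=0$ and $\mathcal G(x_i,y_j)=\delta_{ij}$. The functional $\mathcal G(\,\cdot\,,z)$ vanishes on these classes and takes the value $\pm1$ on $w$. So the $x_i$, the $y_i$, and $w$ are part of a basis.

Lemma \ref{lem:curves} gives an orientable subsurface $F_0\subset F$ of genus $k$. We know both the symmetric and the skew-symmetric part of its Seifert matrix, which is therefore a block sum of copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and its transpose. Thus $\partial F_0$ has Alexander polynomial one, and it bounds a locally flat disk in $B^4$ by Freedman's theorem \cite[11.7B]{freedman-quinn}.

Push $F$ into $B^4$ and replace $F_0$ by this disk. The surface remains nonorientable, its first Betti number drops by $2k$, and its normal Euler number is unchanged. By \eqref{eq:type}, its type is $(a'-k,0)$.
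\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
We saw in the previous section that (G1)--(G3) are necessary. By Proposition \ref{prop:definite}, $\Rtop(K)$ contains points $(2\sigma(K)-2a,a)$ and $(2\sigma(K)+2b,b)$. This gives (G4).

Conversely, let $R$ satisfy (G1)--(G4), so that its envelope has the form $W(e_0,0)$. Choose $H$ so that $R$ contains every point of the envelope with $h>H$. Take $J$ from Proposition \ref{prop:seed} and $K$ from Theorem \ref{thm:delete}. Then $R(K)=R$ and $\sigma(K)=e_0/2$, so $\Rtop(K)\subset W(e_0,0)$. The points of $\Rtop(K)$ with $h>H$ lie in $R$ by the choice of $H$, and the others lie in $R$ by Theorem \ref{thm:delete}. Hence $\Rtop(K)=R$.
\end{proof}

\section{Further remarks}

For the knots used to prove Theorem \ref{thm:smooth}, the geography meets at least one edge of the signature wedge $W(2\sigma(K),0)$. One can also prescribe its distances from both edges. These distances are the four-dimensional spanning surface defects of \cite{kprs}.

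For this we use three facts from Ballinger's preprint \cite{ballinger}, on which nothing above depends. His invariant $t$ is an even-valued concordance homomorphism with $|t(K)+e/2|\leq h$ for all $(e,h)\in R(K)$. The invariants $-t/2$ and $\upsilon$ agree on torus knots (see also \cite[Theorem 1.2]{sato}). They do not agree on all knots \cite[\S1]{ballinger}.

\begin{thm}\label{thm:types}
Let $G\subset\Z_{\geq0}^2\setminus\{(0,0)\}$ be nonempty and closed under increasing either coordinate. Then $G$ is the set of types of smooth nonorientable surfaces bounded by some knot.
\end{thm}

\begin{proof}
Put $\nu_1=\sigma/2-\upsilon$ and $\nu_2=(\sigma+t)/2$. These homomorphisms are distinct, and both take the value $1$ on $-T(3,4)$. So they are linearly independent.

Let $\mathcal M$ be the set of knots that bound a M\"obius band of type $(1,0)$. On $\mathcal M$, the pair $(\nu_1,\nu_2)$ takes values in $\{0,1\}^2$. If two knots differ by one band move, then their difference in one of the two orders lies in $\mathcal M$. Such moves suffice to unknot any knot \cite{hnt}, so $\mathcal M$ generates the concordance group. Hence at least two nonzero values of $(\nu_1,\nu_2)$ occur on $\mathcal M$.

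If both $(1,0)$ and $(0,1)$ occur, put $(f_1,f_2)=(\nu_1,\nu_2)$. Otherwise exactly two nonzero values occur, and we let $f_1,f_2$ be the linear combinations of $\nu_1,\nu_2$ dual to them. In either case $f_1$ and $f_2$ take values in $\{0,1\}$ on $\mathcal M$, and there are knots $J',J''\in\mathcal M$ on which $(f_1,f_2)$ equals $(1,0)$ and $(0,1)$.

After band slides in the normal form, a nonorientable surface of type $(a,b)$ consists of a slice disk, a sequence of band moves between knots, and a concordance \cite{kamada}. Of these band moves, $a$ have type $(1,0)$ and $b$ have type $(0,1)$. So its boundary satisfies $-b\leq f_i\leq a$ for $i=1,2$.

Let $a_0$ and $b_0$ be the minima of the two coordinates on $G$, and put $J=a_0J'\cs-b_0J''$. Then $f_1(J)=a_0$ and $f_2(J)=-b_0$. So the types realized by $J$ are exactly the nonzero pairs $(a,b)$ with $a\geq a_0$ and $b\geq b_0$. The set $G$ contains all but finitely many of them, and Theorem \ref{thm:delete} completes the proof.
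\end{proof}

Lemma \ref{lem:obstruct} makes no use of the covering involution. So the construction, applied to the unknot, also gives a statement about 3--manifolds. If $G$ is as in Theorem \ref{thm:types} and has finite complement, then there is a rational homology sphere whose fillings with $b_1=0$ realize exactly the pairs $(b^+,b^-)\in G$, both smoothly and topologically.

Theorems \ref{thm:smooth} and \ref{thm:top} describe each geography separately, and they leave open how the two are related.

\begin{question}
Suppose that $R\subset R'$, where $R$ is allowed by Theorem \ref{thm:smooth} and $R'$ by Theorem \ref{thm:top}. Is there a knot with $R(K)=R$ and $\Rtop(K)=R'$?
\end{question}

\end{document}
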